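\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Universal convexity of Ramanujan generating functions]{A short proof of He's theorems on universal convexity of Ramanujan generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta(n)$ be the Ramanujan sequence and let
\[
\sigma_{\alpha}(z)=\frac{1}{\theta(1)-1/3}\sum_{n\geq1}(\theta(n)-1/3)\frac{z^{n}}{n^{\alpha}}.
\]
B.~He recently disproved the conjecture of Ruscheweyh, Salinas and Sugawa that $\sigma_0$ is universally convex, and showed that $\sigma_\alpha$ is universally convex exactly when $\alpha\geq1$. We give simpler proofs of both results. One argument, based on Harnack's inequality and the branch point of $\theta$ at the origin, covers every $\alpha<1$ and shows that convexity already fails on the left half-plane. For $\alpha\geq1$, a contour integral replaces the computer verification in He's proof.
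\end{abstract}

\maketitle

\section{Introduction}

The Ramanujan sequence is given by $\theta(0)=1/2$ and
\begin{equation}\label{eq:def}
\theta(n)=\frac{n!}{n^{n}}\left(\frac{e^{n}}{2}-\sum_{k=0}^{n-1}\frac{n^{k}}{k!}\right),\qquad n\geq1.
\end{equation}
Szeg\H{o} \cite{S} and Watson \cite{W} confirmed Ramanujan's assertion that its terms lie in $[1/3,1/2]$. Adell and Jodr\'a \cite{AJ} proved that the sequence is completely monotone. The same property was obtained for $4/135-n(\theta(n)-1/3)$ by Koumandos \cite{K}, and for $(n+1)(\theta(n)-1/3)$ by Bakan, Ruscheweyh and Salinas \cite{BRS}.

Put $\Lambda:=\mathbb{C}\setminus[1,\infty)$, and let $f$ be analytic on $\Lambda$ with $f(0)=0$ and $f'(0)=1$. One calls $f$ \emph{universally convex} if it is injective with convex image on each open disk or half-plane in $\Lambda$. One calls $f$ \emph{universally starlike} if, on each such disk or half-plane containing $0$, it is injective with image starlike about $0$. For real $\alpha$ set
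\[
\sigma_{\alpha}(z):=\frac1c\sum_{n\geq1}\Bigl(\theta(n)-\frac13\Bigr)\frac{z^{n}}{n^{\alpha}},\qquad c:=\theta(1)-\frac13=\frac e2-\frac43>0,
\]
and write $\sigma:=\sigma_0$. These functions continue analytically to $\Lambda$; see \eqref{eq:MB} below. Ruscheweyh, Salinas and Sugawa \cite[p.~294]{RSS} made the following conjecture.

\begin{conjecture}
The function $\sigma$ is universally convex.
\end{conjecture}

He \cite{He} has shown that the conjecture is false, and that $\sigma_\alpha$ is universally convex precisely for $\alpha\geq1$. We know of no other proof of either result. The disproof in \cite{He} estimates $r\sigma'(-r)$ from both sides, using the positivity and asymptotics of the density $h$ in Watson's integral for $\theta(n)$, and compares the outcome with the representation theorem of \cite{RSS}. The ranges $0<\alpha<1$ and $\alpha<0$ each require a further argument. The range $\alpha\geq1$ depends on the inequality $h''+h'<0$, which is verified by 86 sign checks in Maple.

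We keep He's idea of studying $r\sigma_\alpha'(-r)$ for large $r$, but we compute its Mellin transform instead of estimating it. This needs neither $h$ nor the representation theorem, and it gives a stronger statement.

\begin{thm}\label{t1}
If $\alpha<1$, then $\sigma_\alpha$ does not map the half-plane $\re z<0$ conformally onto a convex domain. In particular, $\sigma$ is not universally convex.
\end{thm}

Section \ref{sec:neg} proves Theorem \ref{t1} from textbook complex analysis. Section \ref{sec:h} proves $h>0$ and $h''+h'<0$ by hand. Section \ref{sec:pos} deduces the universal convexity of $\sigma_\alpha$ for $\alpha\geq1$. Apart from textbook facts, the last two sections quote only Watson's formula \eqref{eq:W} and the two general results in Lemma \ref{l:known}, all of which are also used in \cite{He}.

\section{Proof of Theorem \ref{t1}}\label{sec:neg}

\subsection{An auxiliary result}

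Recall the classical criterion \cite[\S2.5]{D}: an analytic function $g$ with $g'\neq0$ maps a disk with center $z_0$ conformally onto a convex domain if and only if, throughout the disk,
\begin{equation}\label{eq:crit}
\re\left(1+(z-z_0)\frac{g''(z)}{g'(z)}\right)>0.
\end{equation}
The following lemma is a one-dimensional case of the known concavity of the conformal radius of a convex domain (see \cite{G}). We prove it directly.

\begin{lem}\label{l1}
Suppose that $f$ maps $\re z<0$ conformally onto a convex domain and that $f'>0$ on the negative axis. Then $Y(s):=e^{s}f'(-e^{s})$ is log-concave on $\mathbb{R}$.
\end{lem}

\begin{proof}
For $R>0$, the map $z=-R(1+\zeta)/(1-\zeta)$ sends the unit disk onto the half-plane. Applied to $g(\zeta)=f(z)$, the criterion \eqref{eq:crit} reads
\[
\re\left(\frac{R^{2}-z^{2}}{2R}\,\frac{f''(z)}{f'(z)}-\frac zR\right)>0.
\]
Fix $z$, divide by $R$ and let $R\to\infty$. We find that the harmonic function $\omega:=\re(f''/f')$ is nonnegative. Harnack's inequality in the variable $\zeta$ gives $\omega(-r)\leq(R/r)\,\omega(-R)$ for $0<r<R$. Hence
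\[
(\log Y)'(s)=1-e^{s}\omega(-e^{s})
\]
is nonincreasing.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

There are three steps.

\medskip
Step 1: The branch point of $\theta$. As in \cite{K}, we interpolate the sequence by
\[
\theta(p):=1+\frac p2\left(\int_{0}^{1}(te^{1-t})^{p}\,dt-\int_{1}^{\infty}(te^{1-t})^{p}\,dt\right),\qquad\re p>0.
\]
This agrees with \eqref{eq:def} at the positive integers, because
\[
p\int_{0}^{\infty}(te^{1-t})^{p}\,dt=\frac{e^{p}\,\Gamma(p+1)}{p^{p}},\qquad
n\int_{1}^{\infty}(te^{1-t})^{n}\,dt=\frac{n!}{n^{n}}\sum_{k=0}^{n}\frac{n^{k}}{k!}.
\]
The function $\theta$ is analytic, and since $0<te^{1-t}\leq1$ it is $O(|p|)$ on each half-plane $\re p\geq\gamma>0$. Moreover,
\[
\theta(p)=1+p\int_{0}^{1}(te^{1-t})^{p}\,dt-\frac{e^{p}\,\Gamma(p+1)}{2}\,p^{-p}.
\]
Here the integral and $e^p\Gamma(p+1)$ are analytic and nonzero near $p=0$, while $p^{-p}$ tends to $1$ with unbounded derivative as $p\downarrow0$. Therefore
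\begin{equation}\label{eq:branch}
\theta(0+)=\tfrac12,\quad\text{but $\theta$ does not extend analytically to $p=0$.}
\end{equation}

\medskip
Step 2: The transform of $\sigma_\alpha'$. Put
\[
Y(s):=e^{s}\sigma_{\alpha}'(-e^{s}),\qquad M(p):=\frac{\pi p}{\sin\pi p}\cdot\frac{\theta(p)-1/3}{c\,p^{\alpha}}.
\]
Ramanujan's master theorem \cite[Chapter XI]{Ha} gives
\begin{equation}\label{eq:master}
\int_{-\infty}^{\infty}e^{-ps}\,Y(s)\,ds=M(p),\qquad0<\re p<1.
\end{equation}
For completeness we recall the usual proof. For $0<\gamma<1$ and $0<r<1$,
\begin{equation}\label{eq:MB}
\sigma_{\alpha}'(-r)=\frac{1}{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}M(p)\,r^{p-1}\,dp.
\end{equation}
Indeed, $M(p)\sin\pi p$ grows at most polynomially, so we may move the line to $\re p=N+1/2$ and let the integer $N$ tend to infinity. The poles $p=1,2,\ldots$ then produce the Taylor series of $\sigma_\alpha'(-r)$. The integral is analytic for $|\arg r|<\pi$. It thus continues $\sigma_\alpha'$ to $\Lambda$, and \eqref{eq:MB} holds for all $r>0$. In particular $Y(s)=O(e^{\gamma s})$ on $\mathbb{R}$ for every $\gamma\in(0,1)$, and Fourier inversion yields \eqref{eq:master}.

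\medskip
Step 3: The contradiction. Let $\alpha<1$, and suppose that $\sigma_\alpha$ maps $\re z<0$ conformally onto a convex domain. On the negative axis $\sigma_\alpha'$ is real and has no zero, so it is positive there, as $\sigma_\alpha'(0)=1$. By Lemma \ref{l1}, $Y$ is log-concave. By \eqref{eq:branch},
\begin{equation}\label{eq:asym}
M(p)\sim\frac{p^{-\alpha}}{6c}\qquad(p\downarrow0).
\end{equation}
If $Y$ were nondecreasing, \eqref{eq:master} would give $M(p)\geq Y(0)/p$ for $0<p<1$, which \eqref{eq:asym} excludes. So $\log Y$ has a negative slope $-\varepsilon$ at some point, and concavity gives $Y(s)=O(e^{-\varepsilon s})$. Also $Y(s)\sim e^{s}$ as $s\to-\infty$. The integral in \eqref{eq:master} therefore continues $M$ analytically to $-\varepsilon<\re p<1$.

By \eqref{eq:asym}, the order of vanishing of $M$ at $0$ must be $-\alpha$. Hence $p^{\alpha}M(p)$ extends analytically to $0$, and so does
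\[
\theta(p)=\frac13+c\,\frac{\sin\pi p}{\pi p}\,p^{\alpha}M(p).
\]
This contradicts \eqref{eq:branch} and proves Theorem \ref{t1}. \qed

\section{Two inequalities for $h$}\label{sec:h}

For $x>0$, let $u(x)<1<U(x)$ be the positive roots of $t-1-\log t=x$. Watson's formula \cite[p.~297]{W} states that
\begin{equation}\label{eq:W}
\theta(n)-\frac13=\int_{0}^{\infty}e^{-nx}h(x)\,dx\quad(n\geq0),\qquad h:=-\frac12(u''+U'').
\end{equation}
In the next lemma, the first inequality goes back to Watson and the second is \cite[Lemma 3.1]{He}. The derivatives of $u$ and $U$ are singular at $x=0$, and their singularities cancel in $h$, which makes direct estimates difficult. We avoid this cancellation by treating the two roots together as a sum of residues. Integrals of this kind are familiar for the Lambert function; see \cite{KJC}.

\begin{lem}\label{l2}
On $(0,\infty)$ we have $h>0$ and $h''+h'<0$.
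\end{lem}

\begin{proof}
Step 1: An integral for $h$. Fix $x>0$ and consider $\Phi(w):=e^{w}-w-1-x$ on the strip $|\im w|\leq\pi$. Its real zeros are $\log u$ and $\log U$. It has no other zeros: at a zero $w=\xi+i\eta$ with $\eta\neq0$ we would have $e^{\xi}\sin\eta=\eta$, hence $|\eta|<\pi$ and $\xi>0$, and then
\[
\re\Phi(w)=(\eta\cot\eta-1)-\xi-x<0.
\]
Since $u'=u/(u-1)$ and $U'=U/(U-1)$, the residues of $1/\Phi$ add up to
\[
\frac1{u-1}+\frac1{U-1}=u'+U'-2.
\]
Now $1/\Phi\to0$ uniformly at both ends of the strip, and on its edges
\[
\Phi(\xi\pm i\pi)=-(x+y)\mp i\pi,\qquad y:=1+t+\log t,\quad t:=e^{\xi}.
\]
Regard $t=t(y)$ as an increasing function of $y\in\mathbb{R}$, so that $dt/dy=t/(1+t)$ and $d\xi=dy/(1+t)$. With $P(v):=1/(v^{2}+\pi^{2})$, the residue theorem gives
\[
2-u'(x)-U'(x)=\int_{-\infty}^{\infty}P(x+y)\,\frac{dy}{1+t}.
\]
All $y$-derivatives of $1/(1+t)$ are polynomials in $1/(1+t)$ and so are bounded. Differentiating the integral in $x$ thus amounts to applying $-d/dy$ to this factor. We obtain
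\begin{align}
2h(x)&=\int_{-\infty}^{\infty}P(x+y)\,\frac{t}{(1+t)^{3}}\,dy>0,\notag\\
2\bigl(h(x)+h'(x)\bigr)&=\int_{-\infty}^{\infty}P(x+y)\,k(t)\,dy,\qquad k(t):=\frac{t^{2}(t+4)}{(1+t)^{5}}.\label{eq:k}
\end{align}

Step 2: Reflection. Differentiate \eqref{eq:k}, this time letting the derivative fall on $P$. As $P'$ is odd,
\[
2\bigl(h'(x)+h''(x)\bigr)=\int_{0}^{\infty}P'(v)\,\bigl(k(b)-k(a)\bigr)\,dv,
\]
where $a:=t(-x-v)<b:=t(-x+v)$. Since $P'(v)<0$ for $v>0$, it suffices to show that $k(a)<k(b)$.

If $b\leq2/3$, this holds because
\[
\frac{k'(t)}{k(t)}>\frac2t-\frac5{1+t}\geq0\qquad(0<t\leq2/3).
\]
Let $b>2/3$. Adding the equations that define $a$ and $b$ gives $2+a+b+\log(ab)=-2x<0$. Thus $ab<e^{-8/3}<2/25$, while $b/(1+b)>2/5$. Consequently
\[
k(a)<4a^{2}<\frac{(2/5)^{4}}{b^{2}}<\frac{b^{2}}{(1+b)^{4}}<k(b).\qedhere
\]
\end{proof}

Formula \eqref{eq:k} also shows at once that $h+h'>0$. This inequality, verified by computer in \cite{BRS}, is the source of the complete monotonicity of $(n+1)(\theta(n)-1/3)$.

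\section{Universal convexity of $\sigma_\alpha$}\label{sec:pos}

\subsection{Main result for $\sigma_\alpha$}

Bakan, Ruscheweyh and Salinas \cite{BRS} obtained universal starlikeness of $\sigma_\alpha$ in the range $\alpha\geq1$. He \cite[Theorem 4.1]{He} sharpened their result as follows.

\begin{thm}\label{t2}
For real $\alpha$, universal convexity of $\sigma_\alpha$ is equivalent to $\alpha\geq1$.
\end{thm}

Like He, we prove sufficiency by first showing that $\sigma$ is universally starlike.

\subsection{Auxiliary results}

Let $\mathcal{S}$ be the class of functions
\[
f(z)=z\exp\int_{[0,1]}\log\frac{1}{1-tz}\,d\mu(t),\qquad z\in\Lambda,
\]
where $\mu$ is a probability measure on $[0,1]$. We quote two results. Part (i) is \cite[Corollary 1.1]{RSS}. Part (ii) is from \cite{BRS15} and is restated in \cite[Theorem 2]{BRS}.

\begin{lem}\label{l:known}
{\rm(i)} The universally starlike functions are exactly the members of $\mathcal{S}$.

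{\rm(ii)} If $\sum_{n\geq1}b_{n}z^{n}$ is universally starlike, then so is $\sum_{n\geq1}n^{-\beta}b_{n}z^{n}$ for every $\beta\geq0$.
\end{lem}

The next lemma is a variant of the monotone-ratio criteria in \cite[Theorem 1.10]{RSS} and \cite[Lemma 2]{BRS}. It applies to $\sigma$ directly, without the M\"obius involution used in \cite{He}.

\begin{lem}\label{l3}
Let $\rho$ be a positive, concave, continuously differentiable probability density on $(0,1)$. Then
\[
f(z):=\int_{0}^{1}\frac{z\rho(t)}{1-tz}\,dt
\]
belongs to $\mathcal{S}$.
\end{lem}

\begin{proof}
Since $\rho$ is positive and concave, it has finite nonnegative limits $\rho(0)$ and $\rho(1)$, its derivative is integrable, and $\ell:=\rho'/\rho$ is nonincreasing. The function
\[
G(w):=f(1/w)=\int_{0}^{1}\frac{\rho(t)}{w-t}\,dt
\]
is analytic off $[0,1]$. It has no zeros there, because the integrand (for real $w$) or its imaginary part (for nonreal $w$) has constant sign. Integration by parts gives
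\[
G'(w)=\frac{\rho(0)}{w}-\frac{\rho(1)}{w-1}+\int_{0}^{1}\frac{\rho'(t)}{w-t}\,dt.
\]
Fix $w$ with $\im w>0$. Let $A>0$ be the mass and $\tau\in(0,1)$ the barycenter of the measure $d\nu:=\rho(t)|w-t|^{-2}\,dt$. Then
\[
\overline{G(w)}=A(w-\tau),\qquad\im\frac{w-\tau}{w-t}=\frac{(\tau-t)\im w}{|w-t|^{2}}.
\]
Using also $\int(\tau-t)\,d\nu=0$, we get
\begin{align*}
\frac{\im\bigl(G'(w)\overline{G(w)}\bigr)}{A\im w}
&=\frac{\rho(0)\,\tau}{|w|^{2}}+\frac{\rho(1)(1-\tau)}{|w-1|^{2}}\\
&\quad+\int_{0}^{1}(\tau-t)\bigl(\ell(t)-\ell(\tau)\bigr)\,d\nu(t)\geq0.
\end{align*}
So $G'/G$ has nonnegative imaginary part in the upper half-plane. It is analytic and real on $\mathbb{R}\setminus[0,1]$, and equals $-1/w+O(w^{-2})$ at infinity. By Nevanlinna's representation theorem, $G'(w)/G(w)=\int(t-w)^{-1}\,d\mu(t)$ for a probability measure $\mu$ on $[0,1]$. With $w=1/z$, this becomes
\[
\frac{f'(z)}{f(z)}-\frac1z=\int_{[0,1]}\frac{t}{1-tz}\,d\mu(t).
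\]
Since $f'(0)=1$, integration from $0$ shows that $f\in\mathcal{S}$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Necessity is contained in Theorem \ref{t1}. For sufficiency, let $\alpha\geq1$.

\medskip
Step 1: Universal starlikeness. Put $\rho(t):=h(-\log t)/c$. By \eqref{eq:W},
\[
\int_0^1\rho(t)\,dt=1,\qquad\sigma(z)=\int_{0}^{1}\frac{z\rho(t)}{1-tz}\,dt.
\]
Lemma \ref{l2} gives $\rho>0$ and $c\,t^{2}\rho''(t)=(h''+h')(-\log t)<0$. Hence $\sigma\in\mathcal{S}$ by Lemma \ref{l3}, and $z\sigma_{\alpha}'=\sigma_{\alpha-1}\in\mathcal{S}$ by Lemma \ref{l:known}. Thus $\sigma_\alpha'$ has no zeros in $\Lambda$, and for some probability measure $\mu$ on $[0,1]$,
\[
\frac{\sigma_{\alpha}''(z)}{\sigma_{\alpha}'(z)}=\int_{[0,1]}\frac{t}{1-tz}\,d\mu(t).
\]

\medskip
Step 2: Convexity. Let $z$ lie in a disk $\Omega\subset\Lambda$ with center $z_0$. As $\Omega$ misses $[1,\infty)$, we have $|t(z-z_0)|<|1-tz_0|$ for $0\leq t\leq1$. So $(1-tz)/(1-tz_0)$ has positive real part, and the same is true of its reciprocal. Therefore
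\[
\re\left(1+(z-z_{0})\frac{\sigma_{\alpha}''(z)}{\sigma_{\alpha}'(z)}\right)=\int_{[0,1]}\re\frac{1-tz_{0}}{1-tz}\,d\mu(t)>0.
\]
By \eqref{eq:crit}, $\sigma_\alpha$ is injective on $\Omega$ and $\sigma_\alpha(\Omega)$ is convex. Both properties pass to increasing unions of disks, hence to every half-plane in $\Lambda$. Thus $\sigma_\alpha$ is universally convex. \qed

\begin{thebibliography}{99}

\bibitem{AJ} J.A. Adell and P. Jodr\'a, On the complete monotonicity of a Ramanujan sequence connected with $e^{n}$. Ramanujan J. 16 (2008), 1--5.

\bibitem{BRS15} A. Bakan, S. Ruscheweyh and L. Salinas, Universal convexity and universal starlikeness of polylogarithms. Proc. Amer. Math. Soc. 143 (2015), 717--729.

\bibitem{BRS} A. Bakan, S. Ruscheweyh and L. Salinas, On geometric properties of the generating function for the Ramanujan sequence. Ramanujan J. 46 (2018), 173--188. Preprint, with different title and numbering: arXiv:1605.05479.

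\bibitem{D} P.L. Duren, Univalent Functions. Springer, New York, 1983.

\bibitem{G} B. Gustafsson, On the convexity of a solution of Liouville's equation. Duke Math. J. 60 (1990), 303--311.

\bibitem{Ha} G.H. Hardy, Ramanujan: Twelve Lectures on Subjects Suggested by His Life and Work. Cambridge University Press, Cambridge, 1940.

\bibitem{He} B. He, Disproof of a conjecture of Ruscheweyh et al. on universal convexity of Ramanujan generating function. arXiv:2611.07479 (2026).

\bibitem{KJC} G.A. Kalugin, D.J. Jeffrey and R.M. Corless, Stieltjes, Poisson and other integral representations for functions of Lambert $W$. arXiv:1103.5640 (2011).

\bibitem{K} S. Koumandos, A Bernstein function related to Ramanujan's approximations of $\exp(n)$. Ramanujan J. 30 (2013), 447--459.

\bibitem{RSS} S. Ruscheweyh, L. Salinas and T. Sugawa, Completely monotone sequences and universally prestarlike functions. Israel J. Math. 171 (2009), 285--304.

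\bibitem{S} G. Szeg\H{o}, \"Uber einige von S. Ramanujan gestellte Aufgaben. J. London Math. Soc. 3 (1928), 225--232.

\bibitem{W} G.N. Watson, Theorems stated by Ramanujan (V): approximations connected with $e^{x}$. Proc. London Math. Soc. 29 (1929), 293--308.

\end{thebibliography}
\end{document}
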